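\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\step}[2]{\medskip\noindent\textit{#1 step}: #2\par\smallskip}
\newcommand{\proofof}[1]{\noindent\textbf{Proof of #1.} }
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

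\title{The closure of high-contrast conductivities in a magnetic field.\\ A complete description in dimension three.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All the homogenized limits, local or not, of three-dimensional high-contrast conductors in a uniform magnetic field $h$ are determined, together with their dependence on $h$. A family of solution operators is such a limit if and only if it satisfies an explicit set of vector-valued maximum principles. Two isotropic phases suffice when the direction of $h$ is fixed, and three in general. For periodic media and a fixed direction, the limit laws are exactly those given by an integral formula with an arbitrary positive matrix measure. The antisymmetric part of this measure must vanish for two phases in dimension two. Letting the field grow, we obtain the closure of all equi-coercive non-symmetric conductivities, which extends a theorem of Camar-Eddine and Seppecher. At a bounded field a reciprocity inequality survives, and its optimal exponent is computed.
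\end{abstract}

\section{Introduction}

For conductivities $\sigma_n$ with uniform lower and upper bounds, the class of problems
\begin{equation}\label{pb}
\left\{\begin{array}{rl}
-\divg(\sigma_n\nabla u_n)=f&\text{in }\Omega\\
u_n=0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
is closed under homogenization, by the compactness theorems of Spagnolo \cite{Spa} and of Murat and Tartar \cite{MT}. Once the upper bound is dropped, thin fibers can create nonlocal terms in dimension three \cite{FK,BB}, whereas locality persists in dimension two \cite{BC}. For symmetric conductivities the closure is known. Mosco \cite{Mos} showed that the limits are Dirichlet forms, and Camar-Eddine and Seppecher \cite{CS} proved that no other constraint exists in dimension three.

A magnetic field $h\in\R^3$ adds to an isotropic conductivity a multiple of the antisymmetric matrix $\E(h)$, where $\E(h)x:=h\times x$. For two phases in the plane, the effect of the field is governed by the exact transformations of Milton \cite{Mil88}. In space, examples show that a microstructure can reverse or turn the low-field Hall effect \cite{BM1,BM2,KMKW}. Briane and Pater \cite{BP} combined high contrast with a strong field in the model
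\begin{equation}\label{BPmodel}
\sigma_n(h)=(1-\chi_n)\big(\alpha_1I_3+\beta_1\E(h)\big)+\chi_n\big(\alpha_{2,n}I_3+\beta_{2,n}\E(h)\big),
\qquad \alpha_{2,n}\to\infty,\quad \frac{\beta_{2,n}}{\alpha_{2,n}}\to\kappa .
\end{equation}
For its planar analogue, under an integrability condition, they proved that the homogenized matrix is a symmetric matrix plus the Hall term of the weak phase. In dimension three they treated a lattice of parallel fibers and found
\begin{equation}\label{BPfib}
\sigma_*(h)=\alpha_1I_3+\beta_1\E(h)+\alpha_2\,\frac{1+\kappa^2|h|^2}{1+\kappa^2h_3^2}\;e_3\otimes e_3 .
\end{equation}
Non-periodic columnar structures were then studied in \cite{CP}. These works leave open the general question: which limits can occur in dimension three, and how can they depend on $h$? The abstract convergence theory of non-symmetric forms \cite{Hino,Tol} does not say which forms are reached by conductivities.

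\bigskip
We answer this question for the conductivities
\begin{equation}\label{model}
\sigma_\nu(h):=\alpha I_3+\nu(x)\,Q(h),\qquad Q(h):=I_3+\E(h),
\end{equation}
where $\alpha>0$ is fixed and the \emph{density} $\nu$ is any nonnegative bounded function. The same density is used for all the fields, and no bound is imposed along a sequence of densities. The model \eqref{BPmodel} reduces to two-valued densities (see Remark \ref{remBP}).

Let $u_1,\dots,u_N$ be solutions associated with fields $h_1,\dots,h_N$ and data $f_1,\dots,f_N$. Let $\Phi:\R^N\to\R^N$ vanish at $0$ and satisfy
\[
\sum_{i,j}\partial_j\Phi_i(y)\,Q(h_i)\xi_i\cdot\xi_j\ge0\qquad\text{for all }y\in\R^N,\ \xi_1,\dots,\xi_N\in\R^3 .
\]
Taking $\Phi_i(u)$ as a test function in the $i$-th equation, where $u=(u_1,\dots,u_N)$, gives
\begin{equation}\label{M}
\sum_{i=1}^N\langle f_i,\Phi_i(u)\rangle\ \ge\ \alpha\sum_{i=1}^N\int_\Omega\nabla u_i\cdot\nabla\big(\Phi_i(u)\big)\dx .
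\end{equation}
Our main result (see Theorem \ref{thmain}) is that these inequalities are the only constraints. Every family of linear solution operators which satisfies them is a homogenized limit of conductivities \eqref{model}. It is reached with three phases, and with two if the field keeps a fixed direction.

For periodic media the answer is explicit (see Theorem \ref{thper}). If $h=te$ with a fixed unit vector $e$, the limits of the effective matrices of two-phase composites are exactly the functions
\begin{equation}\label{spec}
\sigma_*(te)=\alpha I_3+\int_{[0,1]}\frac{1+t^2}{1+s^2t^2}\,\big(\mathrm{d}S(s)+s\,t\dd A(s)\big),\qquad t\in\R,
\end{equation}
where $S$ is a real symmetric and $A$ a real antisymmetric matrix-valued finite measure such that $S+\ii A\ge0$. Formula \eqref{BPfib} corresponds to a Dirac mass. In dimension two the measure $A$ plays no part, since all the limits are symmetric.

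Two consequences describe how far reciprocity can fail. If the field may grow along the sequence, only the inequalities \eqref{M} with $N=1$ remain. This gives the closure of \emph{all} equi-coercive non-symmetric conductivities (see Theorem \ref{thall}), and it contains purely one-way nonlocal interactions. At a bounded field the natural guess, namely all the non-symmetric Dirichlet forms \cite{MR} with the right sector constant, is false. The Green operator then obeys a H\"older-type reciprocity inequality with an optimal exponent (see Proposition \ref{proprec}).

\bigskip
The proof passes through finite networks of Hall elements. Such elements go back to Wick \cite{Wick}, and networks have served to realize prescribed responses in \cite{MS}. The use of thin fibers to connect distant points, and of a Yosida approximation to reach general limits, follows the symmetric theory \cite{Mos,CS}. In that theory a discrete form is a sum of resistors, so the network can be read off the form. In a magnetic field no such decomposition is available. We replace it by a separation argument and by an extension lemma, modelled on the theorems of Kirszbraun \cite{Kir} and Minty \cite{Min}, in which the value at a new point is supplied by a floating node of the network. For $N=1$, condition \eqref{M} is a form of the complete accretivity of B\'enilan and Crandall \cite{BeCr}. The necessity of \eqref{spec} follows from the classical spectral method \cite{Ber,GP,AM,MilBook}, and the new point there is the converse.

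Networks are studied in Section \ref{secnet}. Section \ref{secnp} contains the closure theorem, and Section \ref{secper} its periodic counterpart with the comparison to dimension two. Section \ref{secrec} deals with reciprocity.

\subsection*{Notations}
\begin{itemize}
\item $\Omega$ is a bounded connected open subset of $\R^3$, and $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}(\Omega)$ and $H^1_0(\Omega)$;
\item $Y:=(0,1)^3$, and $H^1_\sharp(Y)$ is the space of the $Y$-periodic functions in $H^1_{\rm loc}(\R^3)$;
\item $P^s$ and $P^a$ are the symmetric and antisymmetric parts of a matrix $P$, $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $\ii$ is the imaginary unit;
\item $H$ is a nonempty subset of $\R^3$, the set of the fields under consideration;
\item $G_\nu(h)f\in H^1_0(\Omega)$ is the solution of \eqref{pb} with the conductivity $\sigma_\nu(h)$;
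\item $C$ stands for various positive constants.
\end{itemize}

\begin{Def}\label{defadm}
For $\bh=(h_1,\dots,h_N)\in H^N$, let $\cP(\bh)$ be the closed convex cone of the matrices $P\in\R^{N\times N}$ such that
\begin{equation}\label{cone}
\sum_{i,j}P_{ij}\,Q(h_i)\xi_i\cdot\xi_j\ge0\qquad\text{for all }\xi_1,\dots,\xi_N\in\R^3 .
\end{equation}
A map $\Phi\in C^1(\R^N;\R^N)$ is $\bh$-\emph{admissible} if $\Phi(0)=0$ and if $D\Phi=(\partial_j\Phi_i)$ is bounded and takes its values in $\cP(\bh)$.
\end{Def}

Choosing all the $\xi_i$ parallel shows that $P^s\ge0$ for $P\in\cP(\bh)$. Hence admissible maps are monotone. If $h_i=t_ie_3$, then $Q(h_i)$ has the diagonal blocks $I_2+t_iJ$ and $1$. It is then enough to check \eqref{cone} for horizontal vectors, so that
\begin{equation}\label{conec}
P\in\cP(\bh)\iff \RE\sum_{i,j}P_{ij}(1+\ii t_i)\,z_i\bar z_j\ge0\quad\text{for all }z\in\C^N .
\end{equation}
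In particular, by rotation invariance,
\begin{equation}\label{cone1}
P\in\cP(h,\dots,h)\iff P^s+\ii\,|h|\,P^a\ge0 .
\end{equation}

\begin{Def}
A family $G=(G(h))_{h\in H}$ of linear maps from $H^{-1}(\Omega)$ into $H^1_0(\Omega)$ is the \emph{homogenized limit} of a sequence of densities $\nu_n$ if $G_{\nu_n}(h)f\rightharpoonup G(h)f$ weakly in $H^1_0(\Omega)$, for all $h\in H$ and $f\in H^{-1}(\Omega)$.
\end{Def}

Set $\|v\|_\nu^2:=\int(\alpha+\nu)|\nabla v|^2\dx$. If $u$ and $u'$ are the solutions for the same $f$ and for the fields $h$ and $h'$, testing both equations with $u-u'$ gives
\begin{equation}\label{lip}
\|u-u'\|_\nu\le|h-h'|\,\|u'\|_\nu,\qquad\text{while}\qquad \|u'\|_\nu\le\alpha^{-1/2}\|f\|_{H^{-1}(\Omega)} .
\end{equation}
Thus $G_\nu$ is bounded and Lipschitz in $h$, uniformly in $\nu$. Every sequence of densities therefore has a subsequence with a homogenized limit.

\section{A network of Hall elements}\label{secnet}

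Two cases are handled together. They are labelled by the dimension $d$ of the building blocks:
\begin{itemize}
\item $d=3$: the set $H$ is arbitrary and $Q_3(h):=Q(h)$;
\item $d=2$: the set $H$ lies in $\R e_3$ and $Q_2(te_3):=I_2+tJ$.
\end{itemize}

\subsection{The response of a network}

A \emph{material} is a family $(\tau(h))_{h\in H}$ of $d\times d$ matrices with positive definite symmetric parts. An \emph{element} $e$ is a copy of $D:=(0,1)^d$, equipped with a weight $c_e>0$ and a finite nonempty family of disjoint closed balls in $D$, called contacts. A \emph{network} with a nonempty terminal set $T$ consists of a finite set of nodes containing $T$, of finitely many elements, and of the assignment of a node to each contact.

A \emph{potential} $\phi$ is a family of functions $\phi_e\in H^1(D)$ and of numbers $\phi(a)$, one for each node $a$, such that $\phi_e=\phi(a)$ on each contact of $e$ assigned to $a$. For two potentials, set
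\[
\mathcal B^h(\phi,\psi):=\sum_ec_e\int_D\tau(h)\nabla\phi_e\cdot\nabla\psi_e\dx .
\]
Let $u,v\in\R^T$. There exist a \emph{direct} potential $\phi$ equal to $u$ on $T$ and an \emph{adjoint} potential $\psi$ equal to $v$ on $T$, such that $\mathcal B^h(\phi,\cdot)$ and $\mathcal B^h(\cdot,\psi)$ vanish on all the potentials which are zero on $T$. On the connected parts of the network which contain a terminal, this follows from the Lax--Milgram theorem. On the other parts we take $\phi=\min u$ and $\psi=\min v$. Testing with $(\psi-\max v)^+$ and $(\min v-\psi)^+$ gives $\min v\le\psi\le\max v$.

The \emph{response} of the network is the family of bilinear forms $\Lambda^h(u,v):=\mathcal B^h(\phi,\psi)$. This number does not change if one of $\phi$, $\psi$ is replaced by any potential with the same terminal values. The following properties result from the definition.
\begin{itemize}
\item[(R1)] We have $\Lambda^h(v,v)\ge0$, and $\Lambda^h(u,v)=0$ if $u$ or $v$ is constant.
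\item[(R2)] The responses with a given material and a given $T$ form a convex cone. Indeed, we may multiply the weights, and juxtapose two networks which share only $T$.
\item[(R3)] Let $T=S\cup\{*\}$ with $S\neq\emptyset$, and let $\Lambda_S$ be the response of the same network with terminal set $S$. For each $h$, every $v\in\R^S$ has an extension to $T$ with $\min_Sv\le v(*)\le\max_Sv$ and
\[
\Lambda^h(u,v)=\Lambda^h_S(u|_S,v|_S)\qquad\text{for all }u\in\R^T .
\]
Indeed, take for $v(*)$ the value at $*$ of the adjoint potential relative to $S$.
\end{itemize}
A network made of the material $Q_d$ is called a \emph{Hall network}.

\begin{Def}
A family $(\Lambda^h)_{h\in H}$ of bilinear forms on $\R^T$ is \emph{dissipative} if each form vanishes when one of its arguments is constant, and if
\begin{equation}\label{diss}
\sum_{i=1}^N\Lambda^{h_i}\big(u_i,\Phi_i(u)\big)\ge0
\end{equation}
for all $N\ge1$, $\bh\in H^N$, $u=(u_1,\dots,u_N):T\to\R^N$ and $\bh$-admissible $\Phi$.
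\end{Def}

Suppose that the material satisfies
\begin{equation}\label{mat}
\sum_{i,j}P_{ij}\,\tau(h_i)\xi_i\cdot\xi_j\ge0\qquad\text{for all }N\ge1,\ \bh\in H^N,\ P\in\cP(\bh),\ \xi_1,\dots,\xi_N\in\R^d .
\end{equation}
Then every response is dissipative. To see this, let $\phi_i$ be the direct potential for $u_i$ and $h_i$. The potential $\Phi_i(\phi_1,\dots,\phi_N)$ equals $\Phi_i(u)$ on $T$. So the sum in \eqref{diss} is $\sum_i\mathcal B^{h_i}(\phi_i,\Phi_i(\phi))$, which is nonnegative by the chain rule. This applies in particular to Hall networks.

An element with many contacts reveals its material.

\begin{Lem}\label{lemdense}
Divide $D$ into $k^d$ equal cubes, and put a contact of radius $1/(4k)$ at the center $x_a$ of each cube which meets $\partial D$. Let $\Lambda_k$ be the response of this element, with weight $1$ and one terminal $a$ for each contact. Set $\ell_\xi(a):=\xi\cdot x_a$. Then
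\[
\lim_{k\to\infty}\Lambda_k^h(\ell_\xi,\ell_\eta)=\tau(h)\xi\cdot\eta\qquad\text{for all }\xi,\eta\in\R^d .
\]
\end{Lem}

\proofof{Lemma \ref{lemdense}}
Modify $\eta\cdot x$ in the boundary cubes into a function $p_\eta$ which equals $\ell_\eta(a)$ on the contact $a$ and whose gradient is bounded uniformly in $k$. Then $\|\nabla p_\eta-\eta\|_{L^2}\le Ck^{-1/2}$. Let $\psi$ be the adjoint potential for $\ell_\eta$, and let $w:=\psi-p_\eta$. Since $w$ vanishes on the contacts, the trace and Poincar\'e inequalities in the boundary cubes give
\[
\Big|\int_D\nabla w\dx\Big|\le C\|w\|_{L^2(\partial D)}\le Ck^{-1/2}\|\nabla w\|_{L^2} .
\]
It follows that
\[
\int_D\tau(h)\nabla w\cdot\nabla w\dx=-\int_D\tau(h)\nabla w\cdot\nabla p_\eta\dx\le Ck^{-1/2}\|\nabla w\|_{L^2}.
\]
Hence $\nabla\psi\to\eta$ in $L^2(D)^d$, and $\Lambda^h_k(\ell_\xi,\ell_\eta)=\int_D\tau(h)\nabla p_\xi\cdot\nabla\psi\dx$ has the stated limit. \qed

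\subsection{An extension result}

Fix $\bh\in H^N$ and $\eps>0$. We now use points of $\R^N$ as terminals, and we denote by $y_1,\dots,y_N$ the coordinate functions. A map $\Psi$ from a set $S\subset\R^N$ into $\R^N$ is called \emph{compatible} if
\begin{equation}\label{comp}
\sum_{i=1}^N\Lambda^{h_i}(y_i-\eps\Psi_i,\Psi_i)\ge0
\end{equation}
for the response $\Lambda$ of every Hall network whose terminals belong to $S$.

\begin{Lem}\label{lemext}
A compatible map defined on a finite nonempty set has a Lipschitz extension $\Psi$ to $\R^N$ such that $D(\rho*\Psi)$ takes its values in $\cP(\bh)$ for every nonnegative mollifier $\rho$. If all the $h_i$ are equal, the Lipschitz constant is at most $1/\eps$.
\end{Lem}

\proofof{Lemma \ref{lemext}}
We add points one at a time, and then read the condition on the gradient from Lemma \ref{lemdense}.

\step{First}{Extension to one more point.}
Let $\Psi$ be compatible on the finite set $S$, let $y^*\notin S$, and let $K:=\prod_i[\min_S\Psi_i,\max_S\Psi_i]$. For a Hall network with terminal set $S\cup\{y^*\}$ and for $z\in K$, denote by $F(z,\Lambda)$ the left-hand side of \eqref{comp} when $\Psi(y^*):=z$. The function $F$ is linear in $\Lambda$. By (R1) it is concave in $z$.

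Given $\Lambda$, choose each $z_i$ by (R3), applied to $v=\Psi_i$ and $h=h_i$. Then $F(z,\Lambda)$ equals the left-hand side of \eqref{comp} for $\Lambda_S$, which is nonnegative. Thus $\max_KF(\cdot,\Lambda)\ge0$ for every response $\Lambda$.

Let $\Lambda_1,\dots,\Lambda_m$ be responses. By (R2), their convex hull $\mathcal L$ consists of responses. The minimax theorem for a continuous concave-convex function on compact convex sets \cite{Sion} yields
\[
\max_{z\in K}\,\min_{\Lambda\in\mathcal L}F(z,\Lambda)=\min_{\Lambda\in\mathcal L}\,\max_{z\in K}F(z,\Lambda)\ge0 .
\]
So the compact sets $\{z\in K:F(z,\Lambda)\ge0\}$ have the finite intersection property. Any point of their intersection defines a compatible extension to $S\cup\{y^*\}$.

\step{Second}{Extension to $\R^N$.}
By induction we get a compatible extension to a countable dense set. A fixed element with two contacts has a response of the form $g(h)\,(u(1)-u(2))(v(1)-v(2))$, with $g(h)>0$. Placing its terminals at $y$ and $y'$, we deduce from \eqref{comp} that
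\[
\eps\sum_ig(h_i)\big(\Psi_i(y)-\Psi_i(y')\big)^2\le\sum_ig(h_i)(y_i-y_i')\big(\Psi_i(y)-\Psi_i(y')\big).
\]
Hence $\Psi$ is Lipschitz, with constant $1/\eps$ when the $h_i$ are equal. We extend it to $\R^N$ by continuity.

\step{Third}{The gradient of $\Phi:=\rho*\Psi$.}
For every Hall network with terminal set $T$ and every $u:T\to\R^N$, we have
\begin{equation}\label{psi}
\sum_i\Lambda^{h_i}\big(u_i,\Psi_i(u)\big)\ge0 .
\end{equation}
This follows from \eqref{comp} and (R1) if $u$ is injective with values in the dense set, and by continuity in general. Apply \eqref{psi} to $u-z$ and integrate against $\rho(z)$. By (R1), inequality \eqref{psi} then holds with $\Phi$ in place of $\Psi$.

Now fix $y\in\R^N$, and take the element of Lemma \ref{lemdense} with $u_i=y_i+s\,\ell_{\xi_i}$. Divide by $s^2$, let $s\to0$, and then let $k\to\infty$. We obtain
\[
\sum_{i,j}\partial_j\Phi_i(y)\,Q_d(h_i)\xi_i\cdot\xi_j\ge0\qquad\text{for all }\xi_1,\dots,\xi_N\in\R^d .
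\]
This means that $D\Phi(y)\in\cP(\bh)$, by \eqref{cone} if $d=3$ and by \eqref{conec} if $d=2$. \qed

\subsection{The closure of the responses}

\begin{Prop}\label{propnet}
Let $H$ and $T$ be finite. A family $(\Lambda^h)_{h\in H}$ of bilinear forms on $\R^T$ is a limit of responses of Hall networks if and only if it is dissipative.
\end{Prop}

\proofof{Proposition \ref{propnet}}
We have seen that the condition is necessary. Assume that $\Lambda$ is dissipative and lies outside the closed convex cone $\mathcal K$ generated by the responses. Index the pairs $(h,b)\in H\times T$ by $i=1,\dots,N$, and set $h_i:=h$ and $u_i:=1_{\{b\}}$. Every linear functional on families of forms can be written $\Gamma\mapsto\sum_i\Gamma^{h_i}(u_i,v_i)$, with $v_i\in\R^T$. By the separation theorem, we can choose the $v_i$ so that this functional is nonnegative on $\mathcal K$ and
\begin{equation}\label{neg}
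\sum_i\Lambda^{h_i}(u_i,v_i)<0 .
\end{equation}
Replace $v_i$ by $v_i+\eta u_i$, with $\eta>0$ so small that \eqref{neg} still holds. For $\Gamma\in\mathcal K$, the symmetric part of $\Gamma^h$ is nonnegative, so that $\Gamma^h(v,v)\le|v|^2\sum_b\Gamma^h(1_{\{b\}},1_{\{b\}})$. Therefore, with $\eps:=\eta/\sum_i|v_i|^2$,
\begin{equation}\label{strict}
\sum_i\Gamma^{h_i}(u_i,v_i)\ge\eta\sum_i\Gamma^{h_i}(u_i,u_i)\ge\eps\sum_i\Gamma^{h_i}(v_i,v_i)\qquad\text{for all }\Gamma\in\mathcal K .
\end{equation}
The points $u(a)\in\R^N$, $a\in T$, are distinct, and \eqref{strict} says that the map $u(a)\mapsto v(a)$ is compatible. Let $\Psi$ be its extension given by Lemma \ref{lemext}. The map $\Phi:=\rho*\Psi-(\rho*\Psi)(0)$ is admissible, so it satisfies \eqref{diss}. Letting $\rho$ tend to a Dirac mass gives $\sum_i\Lambda^{h_i}(u_i,v_i)\ge0$, which contradicts \eqref{neg}. \qed

\section{A three-dimensional non-periodic medium}\label{secnp}

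\subsection{A wired microstructure}

In this subsection $H$ is finite. Fix a sequence $a_n\to\infty$ of positive numbers. Let $\mathcal D_n$ be the set of the densities with values in $\{0,a_n\}$ if $d=2$, and of those with at most three values if $d=3$. Let $(g_j)$ be dense in the unit ball of $H^{-1}(\Omega)$, and set
\begin{align*}
\dist(G,G')&:=\sum_{h\in H}\sum_{j\ge1}2^{-j}\|G(h)g_j-G'(h)g_j\|_{L^2(\Omega)},\\
m(G)&:=\limsup_{n\to\infty}\,\inf_{\nu\in\mathcal D_n}\big(\dist(G,G_\nu)+|\{\nu>0\}|\big).
\end{align*}
The families of operators of norm at most $1/\alpha$ form a compact set for this distance, on which it metrizes the weak convergence of the solutions. The function $m$ is $1$-Lipschitz. Our aim is to show that $m(G)=0$ when $G$ satisfies \eqref{M}.

Let $B_1,\dots,B_M$ be disjoint closed balls in $\Omega$, and let $T:=\{0,1,\dots,M\}$. Denote by $V_B$ the space of the functions $v\in H^1_0(\Omega)$ which are equal to a constant $v(a)$ on each $B_a$, and put $v(0):=0$. For a dissipative family $\Lambda$ on $\R^T$, define $u=G_{B,\Lambda}(h)f\in V_B$ by
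\begin{equation}\label{GB}
\alpha\int_\Omega\nabla u\cdot\nabla v\dx+\Lambda^h(u,v)=\langle f,v\rangle\qquad\text{for all }v\in V_B .
\end{equation}

\begin{Lem}\label{lemwire}
We have $m(G_{B,\Lambda})\le|B_1|+\dots+|B_M|$.
\end{Lem}

\proofof{Lemma \ref{lemwire}}
The operator $G_{B,\Lambda}$ depends continuously on $\Lambda$. By Proposition \ref{propnet}, we may thus assume that $\Lambda$ is the response of a Hall network. The construction involves a size $\delta$ for the elements and a radius $r$ for the wires. We let $n\to\infty$, then $r\to0$, and finally $\delta\to0$.

\step{First}{The density.}
Functions are extended by zero outside $\Omega$, and $B_0$ is a closed ball disjoint from $\overline\Omega$. Choose distinct points $y_e\in\Omega\setminus\bigcup_aB_a$, and set $\delta_e:=\delta c_e$. The element $e$ is represented by a \emph{body}, and each of its contacts $K$ by an \emph{electrode}:
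\begin{itemize}
\item if $d=3$, the body is $y_e+\delta_eD$ and the electrode is $y_e+\delta_eK$;
\item if $d=2$, the body is the slab $y_e+(\delta_eD)\times(0,c_e/a_n)$ and the electrode is the cylinder $y_e+\delta_e(K\times[-1,1])$.
\end{itemize}
The electrodes and the balls $B_a$ are called \emph{pieces}, and each piece is labelled by its node. We connect the pieces having the same label by finitely many polygonal arcs, the \emph{wires}, whose ends are interior to pieces. Since we are in $\R^3$, the wires can be chosen pairwise disjoint, each meeting only the two pieces that it joins, and contained in $\Omega$ unless their label is $0$. If $d=2$, we also make them avoid the squares $y_e+(\delta_e\overline D)\times\{0\}$.

Let $E$ be the union of the pieces and of the $r$-neighborhoods of the wires. Set $\nu_n:=a_n$ in $E\cap\Omega$. In the rest of the bodies set $\nu_n:=1/\delta$ if $d=3$, and $\nu_n:=a_n$ if $d=2$. Elsewhere $\nu_n:=0$. Then $\nu_n\in\mathcal D_n$, and $|\{\nu_n>0\}|$ tends to $\sum_{a\ge1}|B_a|$ in the iterated limit.

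\step{Second}{The test functions.}
Fix $h\in H$ and $v\in V_B\cap L^\infty(\Omega)$. Let $\psi$ be the adjoint potential with terminal values $v(a)$. Extend each $\psi_e$ to a bounded function of $H^1(\R^d)$, regarded as independent of $x_3$ if $d=2$. Take $\theta\in C_c^\infty(\R^3)$ equal to $1$ on $[-2,2]^3$, and set
\[
v^\delta(x):=v(x)+\sum_e\theta\Big(\frac{x-y_e}{\delta_e}\Big)\Big[\psi_e\Big(\frac{x-y_e}{\delta_e}\Big)-v(x)\Big].
\]
The function $v^\delta$ is bounded and equals $\psi(a)$ on every piece labelled $a$. By scaling, $v^\delta\to v$ in $H^1_0(\Omega)$ as $\delta\to0$.

A polygonal arc has zero capacity in $\R^3$. So, for each wire $w$, a logarithmic cut-off gives a Lipschitz function $0\le\zeta_w^r\le1$ which equals $1$ in the $r$-neighborhood of $w$, vanishes outside its $\sqrt r$-neighborhood, and tends to $0$ in $H^1(\R^3)$ as $r\to0$. Denoting by $a_w$ the label of $w$, set
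\[
v^{\delta,r}:=v^\delta+\sum_w\zeta_w^r\,\big(\psi(a_w)-v^\delta\big).
\]
For small $r$ this function belongs to $H^1_0(\Omega)$, because $\psi(0)=0$, and its gradient vanishes in $E$. Moreover, $v^{\delta,r}\to v^\delta$ in $H^1_0(\Omega)$ as $r\to0$. If $d=2$, then $v^{\delta,r}=v^\delta$ in the bodies for small $r$ and large $n$.

\step{Third}{Passage to the limit.}
Let $u_n:=G_{\nu_n}(h)f$. By \eqref{lip}, $\|u_n\|_{\nu_n}$ is bounded independently of $n$, $r$ and $\delta$. Let $u^{\delta,r}$ be a weak limit point of $u_n$. Its gradient vanishes in $E$. Hence it takes a single value $\phi(a)$ on all the pieces labelled $a$, with $\phi(0)=0$. In particular $u^{\delta,r}\in V_B$.

Define $\phi_e^n\in H^1(D)$ by $\phi_e^n(x):=u_n(y_e+\delta_ex)$ if $d=3$. If $d=2$, let $\phi_e^n$ be the average of $u_n$ across the thickness of the slab, rescaled in the same way. In both cases $\phi_e^n$ is bounded in $H^1(D)$ for fixed $\delta$. Its weak limit $\phi_e$ is the rescaled restriction ($d=3$) or trace ($d=2$) of $u^{\delta,r}$. Therefore $\phi$ is a potential of the network, with terminal values $u^{\delta,r}(a)$.

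Since $\nabla v^{\delta,r}=0$ in $E$, only the bodies contribute to the following integral, and a change of variables gives
\begin{equation}\label{body}
\int\nu_n\,Q(h)\nabla u_n\cdot\nabla v^{\delta,r}\dx=\sum_ec_e\int_DQ_d(h)\nabla\phi_e^n\cdot\nabla\psi_e\dx+R_n .
\end{equation}
If $d=3$, then $|R_n|\le C\delta^{-1}\|\nabla(v^{\delta,r}-v^\delta)\|_{L^2}$. If $d=2$, then $R_n=0$, because $Q(h)$ is block diagonal and $v^\delta$ does not depend on $x_3$ in the slabs. The sum in \eqref{body} converges to $\mathcal B^h(\phi,\psi)=\Lambda^h(u^{\delta,r},v)$. Testing the equation of $u_n$ with $v^{\delta,r}$, we thus get
\[
\alpha\int_\Omega\nabla u^{\delta,r}\cdot\nabla v\dx+\Lambda^h(u^{\delta,r},v)=\langle f,v\rangle+o(1)\qquad\text{as }r\to0\text{ and then }\delta\to0 .
\]
Bounded functions are dense in $V_B$, so every iterated weak limit point of $u_n$ solves \eqref{GB}. By compactness, the iterated upper limit of $\dist(G_{\nu_n},G_{B,\Lambda})$ is zero. \qed

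\subsection{The closure theorem}

\begin{Theo}\label{thmain}
Let $H\subset\R^3$, and let $G=(G(h))_{h\in H}$ be a family of linear maps from $H^{-1}(\Omega)$ into $H^1_0(\Omega)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] The family $G$ is the homogenized limit of a sequence of densities $\nu_n$.
\item[(ii)] For all $N\ge1$, $\bh\in H^N$, $f_1,\dots,f_N\in H^{-1}(\Omega)$ and $\bh$-admissible $\Phi$, the functions $u_i:=G(h_i)f_i$ satisfy \eqref{M}.
\end{itemize}
When they hold, $\nu_n$ can be chosen with at most three values and with $|\{\nu_n>0\}|\to0$. If moreover $H$ lies in a line through the origin, then for any prescribed positive sequence $a_n\to\infty$ one can take $\nu_n=a_n\chi_n$, where the $\chi_n$ are characteristic functions and $\int_\Omega\chi_n\dx\to0$.
\end{Theo}

\begin{Rem}\label{remBP}
With $\alpha:=\alpha_1$, $a_n:=\alpha_{2,n}-\alpha_1$ and $\kappa_n:=(\beta_{2,n}-\beta_1)/a_n$, the conductivity \eqref{BPmodel} is $\beta_1\E(h)+\sigma_{a_n\chi_n}(\kappa_nh)$. A constant antisymmetric matrix has no effect on \eqref{pb}, and by \eqref{lip} we may replace $\kappa_n$ by its limit $\kappa$. So, along any line of fields, the limits of \eqref{BPmodel} over all microstructures are exactly the families $h\mapsto G(\kappa h)$, with $G$ satisfying (ii).
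\end{Rem}

\begin{Rem}
For $\bh=(h,-h)$, both maps $\Phi(y)=\pm(-y_2,y_1)$ are admissible. So (ii) contains Onsager's relation $G(-h)=G(h)^*$. For $H=\{0\}$ the operator is symmetric, and we recover an equi-coercive form of the theorem of \cite{CS}. We do not know whether two phases suffice when the direction of the field varies.
\end{Rem}

\proofof{Theorem \ref{thmain}}
After the necessity of (ii), we approximate $G$ first by bounded perturbations of the Laplacian, and then by operators of the type \eqref{GB}. We write $\mathcal A:=-\alpha\Delta$.

\step{First}{(i) implies (ii).}
For the solutions $u_i^n:=G_{\nu_n}(h_i)f_i$, inequality \eqref{M} follows from the chain rule and \eqref{cone}. Its left-hand side passes to the limit, since $\Phi(u^n)\rightharpoonup\Phi(u)$ weakly in $H^1_0(\Omega)^N$. Its right-hand side is $\alpha\|\Sigma(u^n)Du^n\|_{L^2}^2$, where $\Sigma$ is the square root of $(D\Phi)^s$. The function $\Sigma$ is bounded and continuous, so $\Sigma(u^n)Du^n\rightharpoonup\Sigma(u)Du$ weakly in $L^2$. The lower semicontinuity of the norm gives (ii).

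\step{Second}{Approximation by bounded operators.}
From now on we assume (ii). Until the last step, $H$ is finite. Taking $N=1$ and $\Phi(y)=y$ shows that $G(h)$ has norm at most $1/\alpha$. Consider the linear relation
\[
\mathcal R^h:=\big\{\big(G(h)f,\ f-\mathcal AG(h)f\big):f\in H^{-1}(\Omega)\big\}.
\]
Condition (ii) reads
\begin{equation}\label{Rh}
\sum_i\langle q_i,\Phi_i(w)\rangle\ge0\qquad\text{whenever }(w_i,q_i)\in\mathcal R^{h_i}\text{ for all }i .
\end{equation}
In particular $\mathcal R^h$ is monotone, and $\mathcal A+\mathcal R^h$ is onto by definition. Minty's theorem \cite{Min} states that a monotone relation between a Hilbert space and its dual is maximal if and only if its sum with the Riesz isomorphism is onto. Maximality does not depend on the choice of an equivalent scalar product. Hence $\lambda^{-1}I+\eps\mathcal A+\mathcal R^h$ is onto for all $\lambda,\eps>0$. So, for $u\in L^2(\Omega)$, there is a unique $w\in H^1_0(\Omega)$ such that
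\begin{equation}\label{yos}
\big(w,\ L^hu-\eps\mathcal Aw\big)\in\mathcal R^h,\qquad\text{where }L^hu:=\lambda^{-1}(u-w).
\end{equation}
Monotonicity gives $\|w\|_{L^2}\le\|u\|_{L^2}$, and $L^h$ is a bounded linear operator on $L^2(\Omega)$.

Let $u\in L^2(\Omega)^N$, let $\Phi$ be $\bh$-admissible, and let $w_i$ correspond to $u_i$ and $h_i$. By \eqref{Rh} and $(D\Phi)^s\ge0$,
\begin{equation}\label{L}
\sum_i\int_\Omega(L^{h_i}u_i)\,\Phi_i(u)\dx\ \ge\ \frac1\lambda\int_\Omega(u-w)\cdot\big(\Phi(u)-\Phi(w)\big)\dx+\eps\sum_i\langle\mathcal Aw_i,\Phi_i(w)\rangle\ \ge\ 0 .
\end{equation}

We claim that $(\mathcal A+L^h)^{-1}$ tends to $G(h)$ as $\lambda\to0$ and then $\eps\to0$. Let $u:=(\mathcal A+L^h)^{-1}f$, and let $w$ be given by \eqref{yos}. By \eqref{L} for the identity map, and by the definition of $\mathcal R^h$,
\[
\langle\mathcal Au,u\rangle+\lambda^{-1}\|u-w\|_{L^2}^2+\eps\langle\mathcal Aw,w\rangle\le\langle f,u\rangle,
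\qquad w=G(h)\big(f-\mathcal Au+(1-\eps)\mathcal Aw\big).
\]
As $\lambda\to0$ along a subsequence, $u$ and $w$ therefore have a common weak limit $u^\eps$ in $H^1_0(\Omega)$. It is bounded independently of $\eps$, and $u^\eps=G(h)(f-\eps\mathcal Au^\eps)$. Thus $\|u^\eps-G(h)f\|_{H^1_0}\le C\eps$, which proves the claim.

\step{Third}{Discretization.}
Fix $\lambda$ and $\eps$. Let $Y_1,\dots,Y_M$ be the cubes of a grid of mesh $\ell$ whose closures lie in $\Omega$. Let $B_a$ be the closed ball of radius $\ell^2$ centered at the center $x_a$ of $Y_a$. For $u,v\in\R^T$, set
\[
\hat u:=\sum_{a=1}^M\big(u(a)-u(0)\big)1_{Y_a},\qquad\Lambda^h(u,v):=\int_\Omega(L^h\hat u)\,\hat v\dx .
\]
This family is dissipative. Indeed, replacing $\Phi$ by $\Phi(\cdot+u(0))-\Phi(u(0))$, we may assume that $u(0)=0$, and then \eqref{diss} is \eqref{L} applied to $\hat u$.

Let us show that $u^\ell:=G_{B,\Lambda}(h)f$ converges weakly to $(\mathcal A+L^h)^{-1}f$ as $\ell\to0$. It is bounded in $H^1_0(\Omega)$. Let $u$ be a weak limit point. By the H\"older and Sobolev--Poincar\'e inequalities, the constant $u^\ell(a)$ differs from the mean of $u^\ell$ over $Y_a$ by at most $C|B_a|^{-1/6}\|\nabla u^\ell\|_{L^2(Y_a)}$. Hence
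\[
\int_{Y_a}|u^\ell-u^\ell(a)|^2\dx\le C\ell\int_{Y_a}|\nabla u^\ell|^2\dx .
\]
The part of $\Omega$ not covered by the cubes has vanishing measure, so $\widehat{u^\ell}\to u$ in $L^2(\Omega)$. Given $v\in C_c^\infty(\Omega)$, the function
\[
v^\ell:=v+\sum_a\theta\big(\ell^{-2}(\cdot-x_a)\big)\big(v(x_a)-v\big)
\]
belongs to $V_B$, with $\theta$ as in the proof of Lemma \ref{lemwire}. The gradient of $v^\ell-v$ is bounded and is supported in a set of measure $O(\ell^3)$. So $v^\ell\to v$ in $H^1_0(\Omega)$ and $\widehat{v^\ell}\to v$ in $L^2(\Omega)$. Passing to the limit in \eqref{GB} gives $(\mathcal A+L^h)u=f$.

\step{Fourth}{Conclusion.}
The balls $B_a$ have total volume $O(\ell^3)$. Since $m$ is Lipschitz, Lemma \ref{lemwire} and the two previous steps yield $m(G)=0$. We use this with $d=3$ in general. When $H$ lies in a line, we rotate the axes and use it with $d=2$. The theorem follows for finite $H$.

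For arbitrary $H$, every finite subfamily of $G$ is thus a homogenized limit, so $G$ is Lipschitz in $h$ by \eqref{lip}. A diagonal argument gives $\nu_n\in\mathcal D_n$, with $|\{\nu_n>0\}|\to0$, such that the convergence holds on a countable dense subset of $H$. By \eqref{lip} it holds on $H$. \qed

\section{A three-dimensional periodic medium}\label{secper}

Let $\nu$ be a $Y$-periodic density. For $\lambda\in\R^3$, let $W^\lambda\in\lambda\cdot x+H^1_\sharp(Y)$ solve $\divg(\sigma_\nu(h)\nabla W^\lambda)=0$ in $\R^3$. The effective matrix $\sigma_\nu^*(h)$ is given by
\begin{equation}\label{eff}
\sigma^*_\nu(h)\lambda\cdot\mu=\int_Y\sigma_\nu(h)\nabla W^\lambda\cdot\nabla v\dx\qquad\text{for any }v\in\mu\cdot x+H^1_\sharp(Y).
\end{equation}
The first inequality of \eqref{lip} also holds for the functions $W^\lambda$, with integrals over $Y$. Hence, on bounded sets of fields, $\sigma_\nu^*$ has a bound and a Lipschitz constant which depend on $\nu$ only through the size of $\sigma_\nu^*$ at one field.

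\begin{Theo}\label{thper}
Let $H\subset\R^3$ and $\sigma_*:H\to\R^{3\times3}$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There are $Y$-periodic densities $\nu_n$ such that $\sigma^*_{\nu_n}(h)\to\sigma_*(h)$ for all $h\in H$.
\item[(ii)] The function $\tau:=\sigma_*-\alpha I_3$ satisfies \eqref{mat} with $d=3$.
\end{itemize}
The densities can be chosen with three values, or of the form $a_n\chi_n$ if $H$ lies in a line through the origin, as in Theorem \ref{thmain}. If $H=\R e$ with $|e|=1$, these assertions are also equivalent to the following one.
\begin{itemize}
\item[(iii)] The function $\sigma_*$ has the form \eqref{spec}.
\end{itemize}
\end{Theo}

\begin{Rem}
The fibers of \cite{BP} give, by \eqref{BPfib}, a measure $S$ proportional to $e_3\otimes e_3$ and concentrated at $s=|e\cdot e_3|$, with $A=0$. Another allowed choice is $S=cI_3\,\delta_1$ and $A=c\,\E(e')\,\delta_1$, for any $c>0$ and any unit vector $e'$. It gives $\sigma_*(te)=\alpha I_3+c\,Q(te')$. At high contrast, a two-phase composite can therefore turn or reverse the Hall effect of its conducting phase at all field strengths, with no loss of Hall angle in the added conductivity.
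\end{Rem}

\begin{Rem}
The situation in dimension two is different. Let $\sigma=\alpha I_2+a\chi(I_2+tJ)$ be periodic, let $U:=(W^{e_1},W^{e_2})$, and let $p$ be the mean of $\chi\det\nabla U$. Then $(\sigma^*)^a=a\,t\,p\,J$. The means of $\det\nabla U$ and of $\det(\sigma\nabla U)$ are $1$ and $\det\sigma^*$. Eliminating $p$ gives the exact relation (see \cite{Mil88})
\[
(\sigma^*)^a=\frac{t\,(\det\sigma^*-\alpha^2)}{2\alpha+a(1+t^2)}\,J .
\]
Every finite limit as $a\to\infty$ is thus symmetric, in agreement with \cite{BP}. In dimension three the measure $A$ is restricted only by $S+\ii A\ge0$.
\end{Rem}

\proofof{Theorem \ref{thper}}
We prove the equivalence of (i) and (ii), and then insert (iii) between them.

\step{First}{(i) implies (ii).}
Let $W_i=\xi_i\cdot x+w_i$ be the solution associated with $\xi_i$ and $h_i$. By \eqref{eff},
\begin{equation}\label{tau}
\big(\sigma^*_\nu(h_i)-\alpha I_3\big)\xi_i\cdot\xi_j=\int_Y\big(\alpha\nabla w_i\cdot\nabla w_j+\nu\,Q(h_i)\nabla W_i\cdot\nabla W_j\big)\dx .
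\end{equation}
Multiply by $P_{ij}$ and sum. The result is nonnegative for $P\in\cP(\bh)$, and this property passes to the limit.

\step{Second}{(ii) implies (i).}
By the equicontinuity noted above and a diagonal argument, we may assume that $H$ is finite. Adding a small multiple of $Q$, we may also assume that $\tau$ is a material in the sense of Section \ref{secnet}, with $d=3$. The responses $\Lambda_k$ of Lemma \ref{lemdense} for this material are dissipative by \eqref{mat}. Identify the terminal $a$ with the point $z=kx_a-(\frac12,\frac12,\frac12)$ of $\Z^3$. Then
\[
k^{-2}\Lambda^h_k(\lambda\cdot z,\mu\cdot z)\longrightarrow\tau(h)\lambda\cdot\mu .
\]
By Proposition \ref{propnet}, $k^{-2}\Lambda_k$ is a limit of responses of Hall networks. We take their elements of dimension $2$ if $H$ lies in a line, and of dimension $3$ otherwise. It is thus enough to reach the law $\alpha\,\lambda\cdot\mu+\Lambda^h(\lambda\cdot z,\mu\cdot z)$, where $\Lambda$ is the response of a Hall network with terminal set $T\subset\Z^3$.

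We use the construction of Lemma \ref{lemwire}. The points $y_e$ lie in $Y$, and the slabs, if any, are perpendicular to the line of the fields. The piece attached to the terminal $z$ is the ball of center $z$ and radius $\delta$. The wires are drawn in $\R^3$ and the whole structure is repeated periodically. The wires are put in general position, so that their translates are disjoint and satisfy the same avoidance conditions as before.

For the test function, start from $\mu\cdot x$ and flatten it near each $z\in\Z^3$, so that it equals $\mu\cdot z$ on the ball of radius $\delta$. Then make the two modifications of Lemma \ref{lemwire}, with the adjoint potential for the terminal values $\mu\cdot z$, and extend them periodically. The resulting function $v^{\delta,r}$ lies in $\mu\cdot x+H^1_\sharp(Y)$. Its gradient vanishes on the pieces and around the wires, and tends to $\mu$ in $L^2(Y)^3$ in the iterated limit. Moreover $\|v^{\delta,r}\|_{\nu_n}$ stays bounded in this limit.

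Let $u_n$ be the solution $W^\lambda$ for $\nu_n$, normalized to have zero mean on $Y$. Formula \eqref{eff} with $\mu=\lambda$ gives $\|u_n\|_{\nu_n}\le(1+|h|)\|v^{\delta,r}\|_{\nu_n}$. The third step of Lemma \ref{lemwire} therefore applies. A weak limit of $u_n$ lies in $\lambda\cdot x+H^1_\sharp(Y)$ and is constant on each ball, so its terminal values are $\lambda\cdot z$ up to an additive constant. Since $\int_Y\nabla u_n\dx=\lambda$, formulas \eqref{eff} and \eqref{body} show that $\sigma^*_{\nu_n}(h)\lambda\cdot\mu$ tends to $\alpha\,\lambda\cdot\mu+\Lambda^h(\lambda\cdot z,\mu\cdot z)$ in the iterated limit. The volume fraction of $\{\nu_n>0\}$ tends to $0$.

\step{Third}{(i) implies (iii).}
Set $m_s(t):=(1+t^2)/(1-\ii st)$. With $M:=S-\ii A$, formula \eqref{spec} reads
\begin{equation}\label{specc}
\sigma_*(te)-\alpha I_3=\RE\int m_s(t)\dd M(s),
\end{equation}
where the real part is taken entrywise and $M$ is a nonnegative Hermitian measure. We may let $s$ range over $[-1,1]$, because $m_{-s}=\overline{m_s}$. The total mass of $M$ is controlled by $\sigma_*(0)$. By weak-$*$ compactness, it is enough to prove \eqref{specc} for a single density $\nu$.

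On the Hilbert space $\mathcal H:=L^2(Y;\C^3)\oplus L^2(Y;\C^3)$, the operator $Z:=0\oplus(-\ii\E(e))$ is a self-adjoint contraction. On $\mathcal H\oplus\mathcal H$, the operator
\[
U:=\begin{pmatrix}Z&\sqrt{1-Z^2}\\ \sqrt{1-Z^2}&-Z\end{pmatrix}
\]
is self-adjoint and satisfies $U^2=1$. For $\lambda\in\C^3$ and a complex $w\in H^1_\sharp(Y)$, set
\[
X(\lambda,w):=\big(\sqrt\alpha\,\nabla w,\ \sqrt\nu\,(\lambda+\nabla w)\big)\oplus0 .
\]
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the closed subspace formed by the vectors $X(0,w)$, and let $b_\lambda:=\Pi X(\lambda,0)$. Write $W^\lambda=\lambda\cdot x+w^\lambda$ for the field $te$, and put $j:=(1+\ii tU)X(\lambda,w^\lambda)$. As in \eqref{tau}, the cell problem gives
\[
\Pi j=j\qquad\text{and}\qquad\big(\sigma_\nu^*(te)-\alpha I_3\big)\lambda\cdot\bar\mu=(j,b_\mu).
\]
Since $(1-\ii tU)j=(1+t^2)X(\lambda,w^\lambda)$, we have $(1-\ii t\,\Pi U\Pi)j=(1+t^2)b_\lambda$. The spectral theorem for the self-adjoint contraction $\Pi U\Pi$ now gives \eqref{specc}, the left-hand side being real.

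\step{Fourth}{(iii) implies (ii).}
By linearity, it suffices to treat $M=\zeta\otimes\bar\zeta\;\delta_s$ with $\zeta\in\C^3$. Let $h_i=t_ie$ and $P\in\cP(\bh)$. Set
\[
z_i:=\bar\zeta\cdot\xi_i,\qquad z_i^\pm:=\frac{m_s(t_i)}{1\pm\ii t_i}\,z_i,\qquad\text{so that}\qquad z_i=\frac{1+s}2\,z_i^++\frac{1-s}2\,z_i^- .
\]
The sum in \eqref{mat} is the real part of
\[
\sum_{i,j}P_{ij}\,m_s(t_i)z_i\bar z_j=\frac{1+s}2\sum_{i,j}P_{ij}(1+\ii t_i)z_i^+\overline{z_j^+}+\frac{1-s}2\sum_{i,j}P_{ij}(1-\ii t_i)z_i^-\overline{z_j^-}.
\]
Both terms have a nonnegative real part, by \eqref{conec} and its complex conjugate. \qed

\section{Two results on reciprocity}\label{secrec}

\subsection{An unbounded field}

\begin{Theo}\label{thall}
For a linear map $G:H^{-1}(\Omega)\to H^1_0(\Omega)$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] There are $\sigma_n\in L^\infty(\Omega)^{3\times3}$ with $\sigma_n^s\ge\alpha I_3$ such that, for every $f$, the solutions of \eqref{pb} converge weakly to $Gf$ in $H^1_0(\Omega)$.
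\item[(ii)] For every $f\in H^{-1}(\Omega)$ and every nondecreasing $\varphi\in C^1(\R)$ with a bounded derivative and $\varphi(0)=0$,
\[
\langle f,\varphi(Gf)\rangle\ge\alpha\int_\Omega\varphi'(Gf)\,|\nabla Gf|^2\dx .
\]
\item[(iii)] Assertion (i) holds with two-phase conductivities $\sigma_n=\sigma_{a_n\chi_n}(t_ne_3)$, for some $a_n,t_n>0$ and some characteristic functions $\chi_n$.
\end{itemize}
\end{Theo}

\begin{Rem}
Let $\Theta$ be any measure-preserving map of $\Omega$. The inverse of $u\mapsto-\alpha\Delta u+u-u\circ\Theta$ satisfies (ii), by the convexity of a primitive of $\varphi$. Arbitrary one-way interactions of this kind are thus limits of two isotropic phases in a uniform field.
\end{Rem}

\proofof{Theorem \ref{thall}}
Clearly (iii) implies (i). The first step of Theorem \ref{thmain}, with $N=1$, shows that (i) implies (ii).

Assume (ii). The second and third steps of Theorem \ref{thmain}, carried out with $N=1$ only, approximate $G$ by operators $G_{B,\Lambda}$. Here $\Lambda$ is a single form which vanishes when one argument is constant, and $\Lambda(u,\varphi(u))\ge0$ for all nondecreasing $\varphi$. Let $\mathcal K_t$ be the closed cone generated by the responses at the field $te_3$, with $d=2$. By Proposition \ref{propnet} and \eqref{cone1}, these cones increase with $t\ge0$. In view of Lemma \ref{lemwire}, it remains to prove that $\Lambda$ belongs to the closure $\mathcal K$ of their union.

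Set $\Lambda_{ab}:=\Lambda(1_{\{b\}},1_{\{a\}})$. For $a\ne b$ and $c>0$, take $u=1_{\{a\}}-c1_{\{b\}}$ and $\varphi$ such that $\varphi(u)=1_{\{a\}}$. Letting $c\to\infty$ gives $\Lambda_{ab}\le0$. The rows and the columns of this matrix have zero sums. So, for every convex $V\in C^1(\R^N)$ and every $u:T\to\R^N$,
\begin{equation}\label{cyc}
\sum_i\Lambda\big(u_i,\partial_iV(u)\big)=\sum_{a\ne b}\Lambda_{ab}\big(u(b)-u(a)\big)\cdot\nabla V(u(a))\ge\sum_{a,b}\Lambda_{ab}\big(V(u(b))-V(u(a))\big)=0 .
\end{equation}

Suppose that $\Lambda\notin\mathcal K$. The proof of Proposition \ref{propnet} provides $u_i$, $v_i$ and $\eps$ satisfying \eqref{neg}, and satisfying \eqref{strict} on the whole of $\mathcal K$. For each $t$, Lemma \ref{lemext} gives an extension $\Psi_t$ of $u(a)\mapsto v(a)$ with Lipschitz constant $1/\eps$. Let $\Psi$ be a locally uniform limit point of $\Psi_t$ as $t\to\infty$. By \eqref{cone1}, the matrix $P=D(\rho*\Psi)(y)$ satisfies $P^s+\ii tP^a\ge0$ for all $t$. So it is symmetric and nonnegative, and $\rho*\Psi$ is the gradient of a convex function. Letting $\rho$ tend to a Dirac mass in \eqref{cyc} contradicts \eqref{neg}. \qed

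\subsection{A bounded field}

\begin{Prop}\label{proprec}
Let $h\in\R^3$, let $s:=|h|/\sqrt{1+|h|^2}$, and let $G$ be a homogenized limit at the field $h$. For nonnegative $f_1,f_2\in L^\infty(\Omega)$, the numbers $G_{ij}:=\langle f_i,Gf_j\rangle$ satisfy
\begin{equation}\label{rec}
(1-s)\,G_{12}^{\,1+s}\le(1+s)\,G_{21}^{\,1-s}\,(G_{11}G_{22})^s .
\end{equation}
Thus the ratios $r_{ij}:=G_{ij}/\sqrt{G_{11}G_{22}}$, when defined, satisfy $r_{12}\le C\,r_{21}^{\gamma}$, where $\gamma:=(1-s)/(1+s)$ and $C$ depends only on $|h|$. No such bound holds with a larger exponent.
\end{Prop}

\begin{Rem}
Take two balls and the one-way form $\Lambda(u,v)=u(1)v(1)+(u(2)-u(1))\,v(2)$, with $u(0)=v(0)=0$. Its antisymmetric part is bounded by $1/\sqrt3$ times its symmetric part, and $G_{B,\Lambda}$ is a limit in the sense of Theorem \ref{thall}. Yet it is not a limit at any fixed field. Otherwise $\Lambda$ would be dissipative by \eqref{M}, and $G_{B,c\Lambda}$ would be a limit for every $c>0$. With $f_i=1_{B_i}/|B_i|$ and $c\to\infty$, we would get $r_{12}\to0$ and $r_{21}\to1$. This violates \eqref{rec} with the two indices exchanged.
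\end{Rem}

\proofof{Proposition \ref{proprec}}
The inequality comes from a nonlinear deformation of the rotation which expresses Onsager's relation.

\step{First}{Proof of \eqref{rec}.}
By passing to the limit, we may assume that $G=G_\nu(h)$. The functions $u_i:=Gf_i$ are then nonnegative and bounded. On $(0,\infty)^2$, with $q:=y_2/y_1$, define
\[
\Phi(y):=\Big(-\frac{y_2\,q^s}{1+s},\ \frac{y_1\,q^s}{1-s}\Big),\qquad\text{so that}\qquad
D\Phi(y)=q^s\begin{pmatrix}\frac{s}{1+s}\,q&-1\\[2pt]1&\frac{s}{1-s}\,q^{-1}\end{pmatrix}.
\]
Since $s^2/(1-s^2)=|h|^2$, this matrix belongs to $\cP(h,h)$ by \eqref{cone1}. Put $y_i:=u_i+\eps$, and test the $i$-th equation with $\Phi_i(y)-\Phi_i(\eps,\eps)$. Adding the two identities gives
\[
\frac1{1+s}\int_\Omega f_1\,y_1^{-s}y_2^{1+s}\dx\le\frac1{1-s}\int_\Omega f_2\,y_1^{1-s}y_2^s\dx+O(\eps).
\]
By H\"older's inequality, the left integral is at least $(\int f_1y_2)^{1+s}(\int f_1y_1)^{-s}$ when $f_1\not\equiv0$, and the right one is at most $(\int f_2y_1)^{1-s}(\int f_2y_2)^s$. Letting $\eps\to0$ yields \eqref{rec}.

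\step{Second}{Optimality of the exponent.}
Assume that $0\in\Omega$ and $h=te_3$ with $t\ge0$. Take $\nu=c\,\mathrm e^{2x_2/\eps}$. The ratios $r_{ij}$ do not change under a dilation, or when $G$ is multiplied by a constant. Letting $c\to\infty$, we obtain the ratios of the operator $-\divg(\mathrm e^{2x_2}Q(h)\nabla\,\cdot\,)$ in $\Omega/\eps$. The substitution $u=\mathrm e^{-tx_1-x_2}w$ reduces its equation to one for $-\Delta+1+t^2$. As $\eps\to0$, its Green function therefore tends to
\[
\mathrm e^{-x_2-y_2-t(x_1-y_1)}\;\frac{\mathrm e^{-\sqrt{1+t^2}\,|x-y|}}{4\pi|x-y|}.
\]
Let $f_1$ be the characteristic function of the unit ball, and let $f_2:=f_1(\cdot-Le_1)$. For this kernel, $G_{11}=G_{22}$ does not depend on $L$. As $L\to\infty$, the ratios $r_{12}$ and $r_{21}$ are respectively of order $L^{-1}\mathrm e^{-(\sqrt{1+t^2}-t)L}$ and $L^{-1}\mathrm e^{-(\sqrt{1+t^2}+t)L}$. Hence $\ln r_{12}/\ln r_{21}\to(1-s)/(1+s)$. By Theorem \ref{thmain}, these examples are also limits of two-phase composites. \qed

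\end{document}
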